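\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\var}{{\rm var}}
\newcommand{\Pois}{{\rm Pois}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{On the distribution of the length of a memory game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Acan and Hitczenko proved that the length of the solitaire memory game with $n$ pairs of cards is asymptotically normal. We find the exact distribution of the length and show that it is log-concave for every $n$. We then approximate the probability of every possible length, from $n$ to $2n-1$, with a uniform relative error $O(1/n)$. There is a phase transition at length $3n/2$.

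As consequences we obtain a local limit theorem, the optimal rate in the central limit theorem (with a corrected variance), and sharp large deviation estimates. These three results also hold for the number of vertices of even degree in a preferential attachment graph. The number of lucky moves is within $O(1/n)$ of its Poisson limit.

The starting point is a bijection between deals and decorated set partitions.
\end{abstract}

\section{Introduction}

In the solitaire game of memory, $n$ pairs of matching cards lie face down in a row, in uniformly random order. A move consists of turning over two cards, which are removed if they match. A player who forgets nothing plays optimally as follows. If she knows where both cards of some pair are, she removes that pair. Otherwise she turns over the leftmost unseen card, followed by its mate if she has seen the mate, and by the next unseen card if she has not. A move is \emph{lucky} if it turns over two unseen cards and they match. The total number of moves, $G_n$, is the \emph{length} of the game.

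Velleman and Warrington~\cite{VW} observed that $n\le G_n\le 2n-1$ and proved that
\[
\E G_n=(3-2\ln2)n+7/8-2\ln 2+o(1).
\]
Acan and Hitczenko~\cite{AH} proved that $G_n$ is asymptotically normal and that the number of lucky moves converges in distribution to $\Pois(\ln 2)$. They deduced the first result from a central limit theorem for the number $Y_n$ of vertices of even degree in the preferential attachment graph of Bollob\'as et al.~\cite{BRST}. Their proof rests on limit theorems for P\'olya urns, in particular those of Janson~\cite{Janson}, and gives no rate of convergence. To our knowledge these are the strongest results on the distributions of $G_n$ and $Y_n$ to date. For related statistics more is known: see~\cite{BMS} for large deviations of the number of leaves in preferential attachment trees, and~\cite{CKT} for an exact law, log-concavity and large deviations in a different card game.

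Here we determine $\Pb(G_n=m)$ for all $m$, both exactly and asymptotically; see Theorems~\ref{thm:exact} and~\ref{thm:whole}. The distribution is always log-concave (Theorem~\ref{thm:lc}), although its generating polynomial need not have only real zeros. Sharp forms of the normal and Poisson limit theorems of~\cite{AH} follow (Corollary~\ref{cor:clt}). Our proofs do not use the results of~\cite{AH}. They combine a bijection with classical facts on log-concave sequences, which are credited where they occur, and with the saddle point method~\cite[Chapter~VIII]{FS}.

Section~\ref{s:main} contains the notation and the statements, and the remaining sections contain the proofs.

\section{Main results}\label{s:main}

We keep the terminology of~\cite{AH,VW}. In each pair the left card is \emph{blue} and the right card is \emph{red}. Only the pairing of the $2n$ positions affects the game, so a \emph{deal} will mean one of the $(2n-1)!!$ equally likely pairings. Cutting the row after every red card divides it into $n$ \emph{blocks}, whose lengths are the degrees in the graph of~\cite{BRST}. Thus $Y_n$ is the number of blocks of even length. Let $L_n$ be the number of lucky moves, and let $N_{n,k}$ be the number of deals with $G_n=n+k$, so that
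\[
\Pb(G_n=n+k)=N_{n,k}/(2n-1)!!\,.
\]
We write $f\asymp g$ if $f/g$ lies between two positive constants. Unless stated otherwise, all constants are absolute.

Everything will be expressed through the entire function
\begin{equation}\label{chi}
\chi(z)=\frac1{z^2}\int_0^z(e^x-1)^2\,dx=\sum_{i\ge1}\frac{2^{i+1}-2}{(i+2)!}\,z^i=\frac z3+\frac{z^2}4+\frac{7z^3}{60}+\cdots .
\end{equation}
Our first result is the exact joint distribution of the three parameters.

\begin{theorem}\label{thm:exact}
For $j,\ell\ge0$, the number of deals with $Y_n=n-2j$ and $L_n=\ell$ is
\begin{equation}\label{exact}
\frac{(n+j)!}{j!\,\ell!}\,[z^{n-j-\ell}]\chi(z)^j .
\end{equation}
Every deal is of this form, and its length is $2n-j-\ell$. Consequently, for $0\le k\le n-1$ and $d=n-k$,
\begin{equation}\label{integral}
N_{n,k}=\sum_{j=0}^d\frac{(n+j)!}{j!\,(d-j)!}[z^k]\chi(z)^j
=\frac1{d!}\int_0^\infty t^ne^{-t}\,[z^k]\big(1+t\chi(z)\big)^d\,dt .
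\end{equation}
\end{theorem}

The first values of $N_{n,k}$ are as follows.
\[
\begin{array}{c|rrrrrrr}
n\backslash k&0&1&2&3&4&5&6\\\hline
2&1&2\\
3&1&8&6\\
4&1&20&70&14\\
5&1&40&370&504&30\\
6&1&70&1330&5894&3038&62\\
7&1&112&3780&38304&76692&16120&126
\end{array}
\]
The next theorem describes the shape of every row.

\begin{theorem}\label{thm:lc}
For $1\le k\le n-2$,
\[
N_{n,k-1}N_{n,k+1}\le\frac{(n-k)(n+1)}{(n-k+1)\,n}\,N_{n,k}^2<N_{n,k}^2 .
\]
Hence $G_n$ has a log-concave distribution for every $n$. So does $(n-Y_n)/2$.
\end{theorem}

We turn to asymptotics. For $w>0$ put
\[
\mu(w)=w\chi'(w)/\chi(w),\qquad v(w)=w\mu'(w).
\]
These are the mean and the variance of the law with generating function $\chi(wz)/\chi(w)$. The function $\mu$ increases from $1$ to $\infty$ (see Lemma~\ref{lem:chi}). Given $1\le k\le n-1$ and $d=n-k$, define positive numbers $t,w,p,q$ by
\begin{equation}\label{saddle}
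p=1-q=\frac{t\chi(w)}{1+t\chi(w)},\qquad t=n+dp,\qquad k=dp\,\mu(w).
\end{equation}
The solution exists and is unique. Indeed, eliminating $t$ and $p$ leaves $d=k/\mu+k/((n\mu+k)\chi)$, and the right side decreases from $\infty$ to $0$ as $w$ increases. Let $X$ have generating function $(1+t\chi(wz))/(1+t\chi(w))$, let $\kappa_r$ be $d$ times its $r$th cumulant, and set
\[
\Delta=(n+dp^2)\kappa_2+k^2q^2 .
\]

\begin{theorem}\label{thm:whole}
{\rm(i)} For $0\le k<n/2$,
\[
1\le N_{n,k}\Big/\frac{(n+k)!}{3^k\,k!\,(n-2k)!}\le\exp\Big(\frac{6k^2}{n(n-2k)}\Big).
\]
In particular, the ratio is $1+O(1/n)$ for $0\le k\le\sqrt n$.

{\rm(ii)} Uniformly for $\sqrt n\le k\le n-1$,
\[
N_{n,k}=\frac{t^{n+1}e^{-t}\,(1+t\chi(w))^d}{d!\;w^k\sqrt\Delta}
\left(1+\frac{\kappa_4}{8\kappa_2^2}-\frac{5\kappa_3^2}{24\kappa_2^3}+O\Big(\frac1n\Big)\right).
\]
The two correction terms are $O(n^{-1/2})$.
\end{theorem}

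For lengths well inside $(3n/2,2n)$ there is a simpler formula, which also covers $Y_n$ and $L_n$. For $0<\delta<1/2$, let $w=w(\delta)$ solve $\mu(w)=(1-\delta)/\delta$, and put
\begin{gather*}
I(\delta)=\ln2+\delta\ln\delta-(1+\delta)\ln(1+\delta)-\delta\ln\chi(w)+(1-\delta)\ln w,\\
a(\delta)=\frac1\delta\sqrt{\frac{1+\delta}{2v(w)}},\qquad
\lambda(\delta)=\frac{\delta}{(1+\delta)\chi(w)} .
\end{gather*}

\begin{theorem}\label{thm:bulk}
Fix a compact subset of $(0,1/2)$. Uniformly for integers $d$ with $\delta=d/n$ in this set, and for all $\ell\ge0$,
\begin{align}
\Pb(G_n=2n-d,\ L_n=\ell)&=\frac{a(\delta)e^{-nI(\delta)}}{\sqrt{2\pi n}}\,\frac{\lambda(\delta)^\ell}{\ell!}\left(1+O\Big(\frac{1+\ell^2}n\Big)\right),\label{bulkG}\\
\Pb(Y_n=n-2d,\ L_n=\ell)&=\frac{a(\delta)e^{-nI(\delta)}}{\sqrt{2\pi n}}\,\frac{w(\delta)^\ell}{\ell!}\left(1+O\Big(\frac{1+\ell^2}n\Big)\right).\label{bulkY}
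\end{align}
\end{theorem}

Together, the last two theorems exhibit a phase transition.

\begin{corollary}\label{cor:phase}
For fixed $\gamma$,
\[
\ln\Pb(G_n=\lfloor\gamma n\rfloor)=
\begin{cases}
-(3-2\gamma)\,n\ln n+O(n)&\text{if }1<\gamma<3/2,\\
-nI(2-\gamma)-\frac12\ln n+O(1)&\text{if }3/2<\gamma<2.
\end{cases}
\]
For even $n$ we have $\Pb(G_n=3n/2)\asymp n^{-1/4}(3/4)^ne^{\sqrt{3n/2}}$.
\end{corollary}

The next corollary sharpens Theorem~2, Corollary~3 and Theorem~6 of~\cite{AH} (we refer throughout to the arXiv version). Let
\[
\sigma^2=(4\ln2)^2-8\ln2-2\approx0.1421 .
\]
This differs from the value $0.2324$ given there; Remark~(a) at the end of the paper explains why.

\begin{corollary}\label{cor:clt}
Let $Z_n$ be either of the variables
\[
\frac{G_n-(3-2\ln2)n}{\sigma\sqrt n/2},\qquad \frac{Y_n-(3-4\ln2)n}{\sigma\sqrt n},
\]
each of which lives on a lattice of span $h=2/(\sigma\sqrt n)$. Let $\varphi$ and $\Phi$ be the standard normal density and distribution function.
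\begin{itemize}
\item[\rm(i)] For lattice points $|x|\le n^{1/6}$, $\ \Pb(Z_n=x)=h\varphi(x)\big(1+O((1+|x|^3)/\sqrt n)\big)$.
\item[\rm(ii)] $\sup_x|\Pb(Z_n\le x)-\Phi(x)|\asymp n^{-1/2}$.
\item[\rm(iii)] $\var\,G_n=\sigma^2n/4+O(1)$ and $\var\,Y_n=\sigma^2n+O(1)$.
\item[\rm(iv)] The total variation distance between $L_n$ and $\Pois(\ln2)$ is $O(1/n)$.
\end{itemize}
\end{corollary}

\section{Deals of a given length}

Call a move \emph{exploring} if it turns over at least one unseen card. According to the unseen cards it turns over, an exploring move is of one of four types:
\begin{itemize}
\item R: a single red card;
\item BB: two blue cards;
\item BR: a blue card and then a red card of a different pair;
\item lucky: a blue card and then its mate.
\end{itemize}
The exploring moves cut the row into pieces. This cutting is determined by the colors: reading from the left, a piece that starts with a red card has length one, and a piece that starts with a blue card has length two. Each BR move is followed by exactly one non-exploring move, and there are no other non-exploring moves.

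\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Suppose a deal has $j$ moves of type BB and $\ell$ lucky moves. Counting red cards shows that there are $n+j$ exploring moves. Counting blue cards shows that $n-2j-\ell$ of them are of type BR. Hence the length is $2n-j-\ell$. A block consists of some BB pieces followed by one piece of another type, and its length is even exactly when that last piece is BR or lucky. Hence $Y_n=n-2j$.

Number the exploring moves $1,\dots,n+j$. Start at one of the two cards of a BB move and go to the move that first turns over its mate. If that move is BR, repeat the step with its blue card; if it is R, stop. The moves visited after the start form a nonempty increasing \emph{chain}. Tracing mates backwards shows that each R or BR move lies on exactly one chain.

Now group each BB move with its two chains, and leave each lucky move alone. We obtain a partition of $\{1,\dots,n+j\}$ into $\ell$ singletons and $j$ larger classes. In each larger class, the elements other than the minimum are split into an ordered pair of nonempty sets.

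Conversely, take any partition decorated in this way, and list each of the nonempty sets in increasing order as a chain. Replace singletons by lucky pieces, minima by BB pieces, last elements of chains by R pieces, and all other elements by BR pieces. Match the first (second) card of a BB piece with the red card of the first piece of its first (second) chain. Match the blue card of a BR piece with the red card of the next piece of its chain. The result is a deal with $n$ red cards, and its exploring moves are the given pieces, because the cutting is determined by the colors. The two constructions are therefore inverse to each other.

A class of size $m\ge3$ can be decorated in $2^{m-1}-2$ ways, so decorated classes have exponential generating function $z^2\chi(z)$. The number of deals is thus
\[
(n+j)!\,[z^{n+j}]\frac{z^\ell}{\ell!}\frac{(z^2\chi(z))^j}{j!},
\]
which is \eqref{exact}. Summing over $j+\ell=d$ and using $(n+j)!=\int_0^\infty t^{n+j}e^{-t}dt$ gives \eqref{integral}.
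\end{proof}

\section{Log-concavity}

A nonnegative sequence $(A_i)$ is \emph{log-concave} if its support is an interval and $A_i^2\ge A_{i-1}A_{i+1}$ for all $i$. In that case $A_{m-r}A_{m-s}\ge A_mA_{m-r-s}$ for all $r,s\ge0$. We call a power series log-concave if its coefficient sequence is. A product of log-concave series is log-concave~\cite{Hoggar}. The series $\chi$ is log-concave, because the sequences $2^i-1$ and $1/(i+2)!$ are.

We begin with a classical fact about convolution powers (compare~\cite{Karlin}).

\begin{lemma}\label{lem:power}
If $f$ and $g$ are log-concave series and $c_j=[z^m]fg^j$, then $c_j^2\ge c_{j-1}c_{j+1}$ for $j\ge1$.
\end{lemma}

\begin{proof}
The series $A=fg^{j-1}$ is log-concave, and
\[
c_j^2-c_{j-1}c_{j+1}=\sum_{r,s\ge0}g_rg_s\,(A_{m-r}A_{m-s}-A_mA_{m-r-s})\ge0.\qedhere
\]
\end{proof}

For $1\le d\le n$ let
\[
R_d(t)=[z^{n-d}](1+t\chi(z))^d .
\]
This polynomial has degree at most $\min(d,n-d)\le n/2$. It is positive for $t>0$, and it is divisible by $t$ if $d<n$. The monotonicity argument in the next proof is a special case of a theorem of Efron~\cite{Efron}.

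\begin{lemma}\label{lem:R}
For $2\le d\le n-1$ and $t\ge9/4$, the ratio $\rho=R_{d+1}/R_d$ satisfies
\[
R_{d-1}(t)/R_d(t)\le1/\rho(t),\qquad |t\rho'(t)/\rho(t)|\le1 .
\]
\end{lemma}

\begin{proof}
The series $u=1+t\chi=\sum u_iz^i$ is log-concave, since $u_1^2\ge u_0u_2$ is the condition $t\ge9/4$. As $R_d=[z^n](zu)^d$, the first inequality follows from Lemma~\ref{lem:power}.

For $r\ge0$, choose nonnegative integers $x_1,\dots,x_d$ with sum $r$, with probability proportional to $\prod u_{x_i}$. Let $m(r,d)$ be the expected number of nonzero $x_i$. With $k=n-d$ we have
\[
t\rho'/\rho=m(k-1,d+1)-m(k,d).
\]
The probability that $x_1=i$ is proportional to $u_i[z^{r-i}]u^{d-1}$. Since $u^{d-1}$ is log-concave, $x_1$ increases with $r$ in the likelihood ratio order, and hence stochastically. Therefore both $m(r,d)=d\,\Pb(x_1\ge1)$ and $r-m(r,d)=d\,\E(x_1-1)^+$ are nondecreasing in $r$.

Conditioning on $x_{d+1}$ now gives $m(k-1,d+1)\le1+m(k,d)$. In the other direction, the number of nonzero $x_i$ equals $j$ with probability proportional to $\binom djt^j[z^r]\chi^j$, and $\binom{d+1}j/\binom dj$ increases with $j$. Hence
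\[
m(k-1,d+1)\ge m(k-1,d)\ge m(k,d)-1.\qedhere
\]
\end{proof}

The integral in \eqref{integral} includes $t<9/4$, where Lemma~\ref{lem:R} does not apply. We avoid these values by replacing the integral with a quadrature formula.

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
By \eqref{exact}, $\Pb(Y_n=n-2j)$ is proportional to
\[
(j+1)\cdots(j+n)\,[z^n]e^z(z\chi(z))^j,\qquad 0\le j\le n/2 .
\]
This is log-concave in $j$ by Lemma~\ref{lem:power}.

For $G_n$, the case $n=3$ is read off from the table. Let $n\ge4$ and $d=n-k\in[2,n-1]$. Write $\Lambda(f)=\int_0^\infty f(t)t^ne^{-t}dt$, so that $N_{n,k}=\Lambda(R_d)/d!$. We must show that
\begin{equation}\label{goal}
\Lambda(R_{d-1})\Lambda(R_{d+1})\le(1+1/n)\,\Lambda(R_d)^2 .
\end{equation}

Let $s=\lfloor(n+6)/4\rfloor$, so that $2s-1\ge\lfloor n/2\rfloor+1$. By Gauss quadrature~\cite[Sections~3.4 and~5.1]{Szego}, there are $\omega_i>0$ such that $\Lambda(f)=\sum_{i=1}^s\omega_if(t_i)$ for all polynomials $f$ of degree at most $2s-1$. The nodes $t_i$ are positive, and they are the zeros of the Laguerre polynomial $\sum_{i=0}^s\binom{n+s}{s-i}(-t)^i/i!$. Its two lowest coefficients give $\sum1/t_i=s/(n+1)$. So every node is at least $(n+1)/s$, which is at least $9/4$ for $n\ge4$.

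Let $T,T'$ be independent, each equal to $t_i$ with probability $\omega_iR_d(t_i)/\Lambda(R_d)$. By Lemma~\ref{lem:R},
\begin{align*}
\frac{\Lambda(R_{d+1})\Lambda(R_{d-1})}{\Lambda(R_d)^2}
&\le\E\rho(T)\;\E\frac1{\rho(T)}=\E\cosh\ln\frac{\rho(T)}{\rho(T')}\\
&\le\E\cosh\ln\frac T{T'}=\E T\;\E\frac1T .
\end{align*}
The quadrature is also exact for the polynomials $tR_d$ and $R_d/t$. Hence
\[
\E T=n+1+\E J,\qquad \E\frac1T=\E\frac1{n+J},
\]
where $\Pb(J=j)$ is proportional to $\binom{n+j}j\,[z^k]\chi^j/(d-j)!$ for $1\le j\le\min(k,d)$.

Choose $y\in(0,1)$ so that the negative binomial variable $J'$ with $\Pb(J'=j)=\binom{n+j}jy^j(1-y)^{n+1}$ has the same mean as $J$. By Lemma~\ref{lem:power}, the ratio $\Pb(J=j)/\Pb(J'=j)$ is log-concave, so it exceeds $1$ exactly on an interval. We now use the crossing argument of Whitt~\cite{Whitt}. Let $f(x)=1/(n+x)$, and let $l$ be the affine function that agrees with $f$ at the ends of this interval (the tangent, if the interval is a point). By convexity,
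\[
(f(j)-l(j))\,(\Pb(J=j)-\Pb(J'=j))\le0\qquad\text{for all }j\ge0 .
\]
Summing over $j$ gives $\E f(J)\le\E f(J')=(1-y)/n$. Since $n+1+\E J'=(n+1)/(1-y)$, we obtain \eqref{goal}.
\end{proof}

\section{Length of the game}

In this section we prove Theorem~\ref{thm:whole}. We first collect some estimates for $\chi$. Put $\eta(z)=\chi(z)/z$. By \eqref{chi},
\begin{equation}\label{mgf}
\eta(z)=\int_{[0,1]^3}x^2e^{zx(y+y')}\,dx\,dy\,dy'=\tfrac13\,\E e^{zU},
\end{equation}
where $U$ is a random variable with $0\le U\le2$ and $\E U=3/4$.

\begin{lemma}\label{lem:chi}
There is $\eps_0\in(0,1/10)$ such that the following hold for all $w>0$.
\begin{itemize}
\item[\rm(a)] The function $g_w(\zeta)=\log(\eta(we^\zeta)/\eta(w))$ is analytic and $O(w|\zeta|)$ for $|\zeta|\le\eps_0$.
\item[\rm(b)] $\mu(w)-1\asymp w$ and $v(w)\asymp w$.
\item[\rm(c)] $|\chi(we^{i\theta})|\le\chi(w)\exp(-w\theta^2/20)$ for $|\theta|\le\pi$.
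\end{itemize}
\end{lemma}

\begin{proof}
We have $\eta(z)=(e^{2z}-4e^z+2z+3)/(2z^3)$. So $\eta(z)\sim e^{2z}/(2z^3)$ and $\eta'/\eta\to2$ as $z\to\infty$ in $|\arg z|\le\pi/4$. Also $\eta>0$ on $[0,\infty)$. Hence $\eta'/\eta$ is analytic and bounded in a narrow sector around the positive axis, which gives (a).

By \eqref{mgf}, $\ln\eta$ is convex, and its derivative lies in $[3/4,2]$ on $[0,\infty)$. Thus $\mu-1=w(\ln\eta)'\asymp w$ and $v\ge3w/4$. Part (a) gives $v=g_w''(0)=O(w)$. Finally,
\[
|\eta(we^{i\theta})|\le\eta\big(w\max(\cos\theta,0)\big)\le\eta(w)\exp\big(-\tfrac34w\min(1-\cos\theta,1)\big),
\]
and $\min(1-\cos\theta,1)\ge\theta^2/\pi^2$.
\end{proof}

For the rest of this section $t,w,p,q$ are given by \eqref{saddle}, and $V=\kappa_2=dp(v+q\mu^2)$. Since $dp\le k$, we have $n\le t\le2n$.

\begin{lemma}\label{lem:V}
We have $V\asymp dp(w+q)$, and $c\min(k,\sqrt n)\le V\le Ck$ for some constants $c,C>0$.
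\end{lemma}

\begin{proof}
For $w\le1$ we have $\mu\asymp1$, and for $w\ge1$ we have $q\mu^2\le\mu^2/\chi=O(1)$. With Lemma~\ref{lem:chi}(b) this gives the first claim. As $k\asymp dp(1+w)$, it follows that $V\asymp k(w+q)/(1+w)$.

So $V=O(k)$, and $V\asymp k$ if $w\ge1$. If $k\le n/4$, then $p\le k/d\le1/3$ and again $V\asymp k$. In the remaining case $k\asymp n$ and $q\asymp1/(1+nw)$, so $w+q$ is at least a constant times $n^{-1/2}$.
\end{proof}

Define
\[
H(\xi,\zeta)=d\log\frac{1+te^\xi\chi(we^\zeta)}{1+t\chi(w)}-dp\,\xi-k\zeta .
\]
This is $d$ times the cumulant generating function of the centered vector $(\mathbf 1_{\{X>0\}}-p,\,X-k/d)$. Since $d$ is an integer, $e^H$ is entire.

\begin{lemma}\label{lem:H}
There are constants $\eps,c>0$ with the following properties.
\begin{itemize}
\item[\rm(a)] $H$ is analytic and $H=O(V)$ for complex $|\xi|,|\zeta|\le\eps$.
\item[\rm(b)] $|e^{H(\xi,i\theta)}|\le e^{H(\xi,0)-cV\theta^2}$ for real $|\xi|\le1$ and $|\theta|\le\pi$.
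\end{itemize}
\end{lemma}

\begin{proof}
Fix $W\ge2$ so large that $|\chi(we^\zeta)|\ge6e^w$ whenever $w\ge W$ and $|\zeta|\le\eps_0$. Put $\omega=\xi+\zeta+g_w(\zeta)$.

For (b), let $p',q'$ and $X'$ be defined like $p,q$ and $X$, with $te^\xi$ in place of $t$ and the same $w$. Then $p'\asymp p$ and $q'\asymp q$. If $\psi$ is the characteristic function of $X'$, then (b) says that $|\psi(\theta)|\le\exp(-c\theta^2V/d)$.

\smallskip\noindent\textbf{The case $w\le W$.} If $\eps$ is small, then $|\omega|\le1/2$ and
\[
H=d\log(qe^{-p\omega}+pe^{q\omega})+dp\,g_w(\zeta)-dp(\mu-1)\zeta=O(dpq+dpw).
\]
With Lemma~\ref{lem:V} this proves (a). Next, the probabilities $\pi_i=\Pb(X'=i)$ satisfy $\pi_0\asymp q$, $\pi_1\asymp p$ and $\pi_2\asymp pw$. We have
\[
|\psi(\theta)|^2\le1-2(\pi_0\pi_1+\pi_1\pi_2)(1-\cos\theta).
\]
Since $pw=p^2w+pqw$, we get $\pi_0\pi_1+\pi_1\pi_2\asymp p(q+w)\asymp V/d$. This proves (b).

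\smallskip\noindent\textbf{The case $w>W$.} Here $p\ge1/2$, so $V\asymp k\asymp dw$. Also $|te^\xi\chi(we^\zeta)|\ge2$. Therefore $H$ is analytic and
\[
H=d\omega-dp\,\xi-k\zeta+O(d)=O(V).
\]
For (b), note that $q'\le e^{-w}$, and put $x=w\theta^2/20\le w/2$. By Lemma~\ref{lem:chi}(c),
\[
|\psi(\theta)|\le q'+p'e^{-x}\le e^{-x}(1+xe^{x-w})\le e^{-x/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:whole}]
(i) In the sum in \eqref{integral}, only the terms $j=k-r$ with $0\le r\le k$ contribute. The term $r=0$ equals $(n+k)!/(3^kk!(n-2k)!)$. By \eqref{mgf},
\[
[z^k]\chi^{k-r}=[z^r]\eta^{k-r}\le3^{r-k}(2k)^r/r! .
\]
Hence the $r$th term divided by the term $r=0$ is at most
\[
\frac{k^r}{n^r(n-2k)^r}\cdot\frac{(6k)^r}{r!}.
\]
Summing over $r$ proves (i).

(ii) We may assume that $n$ is large. By Lemma~\ref{lem:V}, $c\sqrt n\le V\le Cn$. In \eqref{integral}, write the integration variable as $te^\xi$ and extract the coefficient by Cauchy's formula on $|z|=w$. Since $t=n+dp$, we obtain
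\begin{equation}\label{double}
N_{n,k}=\frac{t^{n+1}e^{-t}(1+t\chi(w))^d}{2\pi\,d!\,w^k}\int_{-\infty}^\infty\int_{-\pi}^\pi e^{\xi+F(\xi,\theta)}\,d\theta\,d\xi,
\end{equation}
where $F(\xi,\theta)=-t(e^\xi-1-\xi)+H(\xi,i\theta)$.

Let $T_r$ be the homogeneous part of degree $r$ in the Taylor series of $F$. By Lemma~\ref{lem:H}(a) and Cauchy's estimates, each fixed coefficient of a pure power of $\xi$ is $O(n)$, and every other fixed coefficient is $O(V)$. In particular $\kappa_3,\kappa_4=O(V)$, which gives the last sentence of the theorem. We have $T_0=T_1=0$ and
\[
T_2=-\tfrac12(A\xi^2-2iB\xi\theta+V\theta^2),\qquad A=n+dp^2\asymp n,\qquad B=kq=O(V).
\]
Thus $\Delta=AV+B^2\asymp nV$ and $\iint_{\mathbb R^2}e^{T_2}=2\pi/\sqrt\Delta$.

\smallskip\noindent\textbf{The tails.} We have $H(\xi,0)=d\ln(q+pe^\xi)-dp\,\xi\le dp(e^\xi-1-\xi)$. Hence
\[
|e^{F(\xi,\theta)}|\le e^{F(\xi,0)}\le\exp\big(-n(e^\xi-1-\xi)\big),
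\]
and $|\xi|>1$ contributes $O(e^{-cn})$ to the integral. For $|\xi|\le1$, Lemma~\ref{lem:H}(b) gives $|e^F|\le\exp(-cn\xi^2-cV\theta^2)$. Put $Q=1+\sqrt n|\xi|+\sqrt V|\theta|$. The region $Q>V^{1/10}$ then contributes $O(\Delta^{-1/2}V^{-2})$ in total.

\smallskip\noindent\textbf{The central region.} For $Q\le V^{1/10}$ we have $\xi=O(QV^{-1/2})$ and $T_r=O(Q^rV^{1-r/2})$ for $r=3,4,5$. The Taylor remainder after $T_5$ is $O(Q^6V^{-2})$. With $S=\xi+T_3$, it follows that
\[
e^{\xi+F}=e^{T_2}\Big(1+S+\big(T_4+\tfrac12S^2\big)+\big(T_5+ST_4+\tfrac16S^3\big)+O(Q^{12}V^{-2})\Big).
\]
We may integrate the polynomial terms over all of $\mathbb R^2$, at a further cost $O(\Delta^{-1/2}V^{-2})$. The terms $S$ and $T_5+ST_4+S^3/6$ are odd under $(\xi,\theta)\mapsto(-\xi,-\theta)$ and integrate to zero. So the double integral in \eqref{double} equals
\begin{equation}\label{second}
\frac{2\pi}{\sqrt\Delta}\Big(1+\big\langle T_4+\tfrac12S^2\big\rangle+O(V^{-2})\Big),
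\qquad\text{where}\quad \langle P\rangle=\frac{\iint Pe^{T_2}}{\iint e^{T_2}} .
\end{equation}

\smallskip\noindent\textbf{The correction term.} The Gaussian average of a monomial is a sum, over pairings of its factors, of products of the covariances
\[
\langle\xi^2\rangle=\frac V\Delta=O\Big(\frac1n\Big),\qquad
\langle\xi\theta\rangle=\frac{iB}\Delta=O\Big(\frac1n\Big),\qquad
\langle\theta^2\rangle=\frac A\Delta=\frac1V+O\Big(\frac1n\Big).
\]
We claim that every monomial containing $\xi$ contributes $O(1/n)$. This is clear for $\xi^2$. In $T_4$ and in $\xi T_3$, the monomial $\xi^4$ contributes $O(n\cdot n^{-2})$, and each of the others contributes $O(V\cdot n^{-1}V^{-1})$. In $T_3^2$, suppose that $m\in\{0,1,2\}$ of the two factors are the $\xi^3$ term. The coefficient is then $O(n^mV^{2-m})$, and at least $m+1$ of the three pairs contain $\xi$. So the contribution is $O(n^mV^{2-m}\cdot n^{-m-1}V^{m-2})$, which proves the claim.

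The remaining monomials are $\kappa_4\theta^4/24$ and $-\kappa_3^2\theta^6/72$. Therefore
\[
\big\langle T_4+\tfrac12S^2\big\rangle=\frac{\kappa_4}{8V^2}-\frac{5\kappa_3^2}{24V^3}+O\Big(\frac1n\Big).
\]
Since $V^{-2}=O(1/n)$, the theorem follows from \eqref{double} and \eqref{second}.
\end{proof}

\section{Even blocks and lucky moves}

In this section $w=w(\delta)$, and constants may depend on the compact set that contains $\delta$. Let $S_m$ be a sum of $m$ independent variables with generating function $\chi(wz)/\chi(w)$. We need the following form of the classical local limit theorem.

\begin{lemma}\label{lem:llt}
For $m\ge1$ and every integer $r=m\mu+x$,
\[
\Pb(S_m=r)=(2\pi mv)^{-1/2}\big(1+O((1+x^2)/m)\big).
\]
\end{lemma}

\begin{proof}
Let $\psi$ be the characteristic function of $S_1-\mu$, and let $\kappa$ be the third cumulant of $S_1$. For $|\theta|\le\pi$,
\[
\psi(\theta)^m=e^{-mv\theta^2/2}\big(1-im\kappa\theta^3/6\big)+O\big((m\theta^4+m^2\theta^6)e^{-cm\theta^2}\big).
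\]
This follows from Taylor's formula when $m|\theta|^3$ is small, and from Lemma~\ref{lem:chi}(c) otherwise. Insert this expansion and $e^{-ix\theta}=1-ix\theta+O(x^2\theta^2)$ into $\frac1{2\pi}\int_{-\pi}^\pi\psi(\theta)^me^{-ix\theta}d\theta$. The odd terms integrate to zero. Apart from the Gaussian main term, the rest is $O((1+x^2)m^{-3/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bulk}]
Put $k=n-d$, so that $k=d\mu$. Stirling's formula gives
\[
M:=\frac{(n+d)!}{d!\,(2n-1)!!}\,\frac{\chi(w)^dw^{-k}}{\sqrt{2\pi dv}}=\frac{a(\delta)e^{-nI(\delta)}}{\sqrt{2\pi n}}\big(1+O(1/n)\big).
\]
We have $[z^r]\chi(z)^m=\chi(w)^mw^{-r}\Pb(S_m=r)$. So \eqref{exact} with $j=d$ shows that the left side of \eqref{bulkY} equals
\[
M\,\frac{w^\ell}{\ell!}\,\sqrt{2\pi dv}\;\Pb(S_d=k-\ell).
\]
Lemma~\ref{lem:llt} now gives \eqref{bulkY}.

Similarly, \eqref{exact} with $j=d-\ell$ shows that for $\ell\le d$ the left side of \eqref{bulkG} equals
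\[
M\,\frac{\lambda^\ell}{\ell!}\,\vartheta\,\sqrt{2\pi dv}\;\Pb(S_{d-\ell}=k),
\qquad \vartheta=\prod_{i=0}^{\ell-1}\frac{1-i/d}{1-i/(n+d)}\in\Big[1-\frac{\ell^2}d,\,1\Big].
\]
For $\ell>d$ it equals zero. If $\ell\le d/2$, apply Lemma~\ref{lem:llt} with $x=\ell\mu$. If $\ell>d/2$, then \eqref{bulkG} only asserts an upper bound, and this bound holds because $\vartheta\,\Pb(S_{d-\ell}=k)\le1$ and $\ell^2/n\ge cn$.
\end{proof}

\section{Proofs of Corollaries~\ref{cor:phase} and~\ref{cor:clt}}

\begin{proof}[Proof of Corollary~\ref{cor:phase}]
The case $\gamma<3/2$ follows from Theorem~\ref{thm:whole}(i) and Stirling's formula. The case $\gamma>3/2$ follows by summing \eqref{bulkG} over $\ell$.

Now let $k=d=n/2$ in \eqref{saddle}. Then $p\mu=1$, so that $t\chi(w)(\mu(w)-1)=1$ and $t=\frac{3n}2(1-q/3)$. As $w\to0$ we have $3\eta(w)=1+\frac34w+O(w^2)$ and $\mu(w)=1+\frac34w+O(w^2)$. It follows that
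\[
w=\sqrt{8/(3n)}+O(1/n),\qquad q=\tfrac34w+O(1/n),\qquad nq=\sqrt{3n/2}+O(1).
\]
Consequently $\Delta\asymp n^{3/2}$, and
\[
t^ne^{-t}\asymp(3n/2)^ne^{-3n/2+nq/6},\qquad
\frac{(1+t\chi(w))^d}{w^k}=\Big(\frac{t\eta(w)}p\Big)^{n/2}\asymp(n/2)^{n/2}e^{5nq/6}.
\]
Substitute these into Theorem~\ref{thm:whole}(ii) and divide by $(2n-1)!!\asymp(2n/e)^n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:clt}]
Differentiating, and using $\mu(w)=(1-\delta)/\delta$, we find
\[
I'(\delta)=\ln\frac{\lambda(\delta)}{w(\delta)},\qquad I''(\delta)=\frac1{\delta(1+\delta)}+\frac1{\delta^3v}>0 .
\]
Let $\delta_0=2\ln2-1$. At $z=\ln2$, the function $z^2\chi(z)$ and its first two derivatives equal $\delta_0/2$, $1$ and $4$. From this and $\sigma^2=4\delta_0^2+4\delta_0-2$ we compute
\begin{gather*}
w(\delta_0)=\lambda(\delta_0)=\ln2,\qquad v(\ln 2)=\frac{(1+\delta_0)\sigma^2}{2\delta_0^2},\qquad a(\delta_0)=\frac1\sigma,\\
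I(\delta_0)=I'(\delta_0)=0,\qquad I''(\delta_0)=\frac4{\sigma^2}.
\end{gather*}

Let $K_n$ be $2n-G_n$ or $(n-Y_n)/2$, so that $Z_n=h(\delta_0n-K_n)$. Fix a compact interval in $(0,1/2)$ with $\delta_0$ in its interior. Summing \eqref{bulkG} or \eqref{bulkY} over $\ell$ gives, for $\delta=d/n$ in this interval,
\[
\Pb(K_n=d)=\frac{b(\delta)e^{-nI(\delta)}}{\sqrt{2\pi n}}\big(1+O(1/n)\big).
\]
Here $b=ae^\lambda$ or $b=ae^w$ is smooth, and $b(\delta_0)=2/\sigma$. By Theorem~\ref{thm:lc} the law of $K_n$ is unimodal, so the probability that $K_n/n$ falls outside the interval is exponentially small. Since $I''>0$, we obtain $\Pb(|Z_n|>n^{1/6})=O(\exp(-cn^{1/3}))$.

For lattice points $|x|\le n^{1/6}$, Taylor's formula gives constants $c_1,c_3$ such that
\begin{equation}\label{edge}
\Pb(Z_n=x)=h\varphi(x)\left(1+\frac{c_1x+c_3x^3}{\sqrt n}+O\Big(\frac{1+x^6}n\Big)\right).
\end{equation}
This proves (i). Summing (i), and comparing the Riemann sums of $\varphi$ with $\Phi$, gives the upper bound in (ii). The lower bound holds because $Z_n$ has an atom of order $n^{-1/2}$.

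By Poisson summation, the sum of $hx^r\varphi(x)$ over the lattice differs from $\int x^r\varphi(x)dx$ by an exponentially small amount. Hence \eqref{edge} yields
\begin{equation}\label{moments}
\E Z_n=O(n^{-1/2}),\qquad \E Z_n^2=1+O(1/n),
\end{equation}
and (iii) follows.

For (iv), take $K_n=(n-Y_n)/2$. By \eqref{bulkY}, when $d/n$ lies in our interval, the conditional law of $L_n$ given $K_n=d$ is within $O(1/n)$ of $\Pois(w(d/n))$ in total variation. The map $\delta\mapsto\Pois(w(\delta))$ is twice continuously differentiable as a map into $\ell^1$. Expand it about $\delta_0$ and average over $K_n$. The distance between $L_n$ and $\Pois(\ln 2)$ is then
\[
O\big(|\E(K_n/n-\delta_0)|+\E(K_n/n-\delta_0)^2+1/n\big),
\]
which is $O(1/n)$ by \eqref{moments}.
\end{proof}

\medskip
\noindent{\bf Remarks:}
\begin{itemize}
\item[(a)] The value $(4\ln2)^2+8\ln2-13$ given for $\sigma^2$ in the arXiv version of~\cite{AH} comes from a slip in the final summation. The covariances in Theorem~1 of that paper contain the falling factorial $(i+j+2)_4$. At the indices $2i,2j$ this is $(2i+2j+2)_4$, but $(2i+2j+4)_4$ is summed instead. The correct sum is
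\[
\sum_{i,j\ge1}\frac{24}{(2i+2j+2)_4}=4\int_0^1\frac{x^2(1-x)}{(1+x)^2}\,dx=14-20\ln2 .
\]
With it, their computation gives $(3-4\ln2)(4-4\ln2)-(14-20\ln2)$, which is our $\sigma^2$. This is an independent check on Corollary~\ref{cor:clt}.

\item[(b)] Theorem~\ref{thm:lc} cannot be strengthened to say that $\sum_kN_{n,k}z^k$ has only real zeros. For $n=20$, formula \eqref{integral} gives the first five coefficients
\[
1,\quad 2660,\quad 3020430,\quad 1902418966,\quad 724870902280 .
\]
By Newton's identities, the sums $p_r$ of $(-z)^{-r}$ over the zeros are $p_2=1034740$, $p_3=425321498$ and $p_4=166946286920$. Thus $p_3^2>p_2p_4$, which the Cauchy--Schwarz inequality would forbid if all zeros were real. In particular, $G_{20}-20$ is not a sum of independent Bernoulli variables.
\end{itemize}

\end{document}
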